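\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Local Suprema and Nodal Tubes]
{Local Suprema of Eigenfunctions and Tubular Neighborhoods of Nodal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided estimate of Jakobson and Mangoubi
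for the volume of a tube around the nodal set of a Laplace eigenfunction
on a real analytic manifold. Both bounds follow from one inequality, which
compares the value of the eigenfunction at a point with its supremum on a
ball around that point.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Throughout, $(M,g)$ is a connected closed Riemannian manifold of
dimension $n$ with a real analytic metric, and $\phi\not\equiv0$ is a real
solution of
$$\Delta\phi+\mu^2\phi=0,\qquad \mu>0 .$$
Write $\cN=\{\phi=0\}$ and
$$T_{\mu,\delta}=\{x\in M:\ \dist(x,\cN)<\delta\}.$$
The purpose of this note is to give a simple proof of

\begin{theorem}[Jakobson--Mangoubi \cite{JM}]\label{thm:tube}
There are constants $C_1,C_2>0$, depending only on $(M,g)$, such that
$$C_1\mu\delta\leq\Vol(T_{\mu,\delta})\leq C_2\mu\delta
\qquad\text{for all } 0<\delta\leq1/\mu .$$
\end{theorem}

The background is the theorem of Donnelly and Fefferman \cite{DF} that the
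$(n-1)$-dimensional Hausdorff measure of $\cN$ is comparable to $\mu$.
Their Proposition~5.11 shows that at most points $\phi^2$ is comparable to
its average over a cube of side about $1/\mu$. It is still the tool quoted
for this purpose in recent work, see \cite[Appendix~C]{LPS} and \cite{W}.
Following a suggestion of Fefferman, Jakobson and Mangoubi extended it to
all smaller scales. They then combined it with the growth bound and the
Hausdorff measure bound of \cite{DF}, a local asymmetry theorem of
Mangoubi, the Brunn--Minkowski inequality and Federer's theorem on
Minkowski content. They also refer to work of Yomdin for another proof of
the upper bound. The later methods available for smooth metrics give tube
estimates which lose a power of $\mu$ on each side \cite{GM}.

None of these results is used below. We compare $|\phi|$ with its local
\emph{supremum} in place of its local average. For $r,s>0$ let
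$$E(r,s)=\Big\{x\in M:\ \sup_{B(x,r)}|\phi|>\me^{s}|\phi(x)|\Big\},$$
where $B(x,r)$ is the open geodesic ball. We prove

\begin{proposition}\label{prop:key}
There is $C_3=C_3(M,g)$ such that
$$\Vol(E(r,s))\leq C_3\,\mu r/s\qquad\text{for all } r,s>0 .$$
\end{proposition}

Suprema have three advantages. First, a partial supremum of $\log|F|$,
with $F$ holomorphic, is subharmonic in each variable and lies above
$\log|F|$. So the passage from one variable to several is a telescoping
sum, and needs no subdivisions and no change of variables. Second, by the
gradient estimate the \emph{whole} tube $T_{\mu,\delta}$ lies in the
exceptional set $E(C\delta,1)$. This is the upper bound. Third, in a ball
of radius $C/\mu$ the volume occupied by each sign of $\phi$ is at least a
fixed multiple of the volume of the non-exceptional points. The Poincar\'e
inequality turns this into the lower bound.

\subsection{A Reader's Guide}
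Proposition~\ref{prop:key} is proved in
Sections~\ref{sec:dim1}--\ref{sec:eigen}. Sections~\ref{sec:lower}
and~\ref{sec:upper} deduce the two bounds from it, and can be read first.
Section~\ref{sec:approx} recalls the application to approximation by nodal
sets.

We rely only on textbook facts. The main ones are the Riesz decomposition
in a disk, analyticity and interior estimates for solutions of elliptic
equations, and the $L^1$ Poincar\'e inequality. Each is stated where it is
used.

The letters $c,C$ denote positive constants which may change from line to
line. They are absolute in Section~\ref{sec:dim1}, depend on $n$ in
Section~\ref{sec:dim-n}, and depend on $(M,g)$ afterwards. Lebesgue measure
is written $|\cdot|$. Note that $\mu\geq c$, since the spectrum is
discrete, and that $\phi$, being analytic, vanishes identically on no ball.

\subsection{Sources of the Ideas}
The plan of Sections~\ref{sec:dim1}--\ref{sec:eigen} comes from
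\cite[Section~5]{DF}: continue $\phi$ holomorphically, treat one
coordinate at a time, reflect the zeros into a half-plane, and use a weak
type inequality. The idea of an exceptional set of volume $O(\mu r)$ at
every scale $r$ comes from \cite{JM}. Lemma~\ref{lem:weak} is a classical
inequality going back to Boole, Kolmogorov and Loomis, and we give the
usual proof by conformal mapping. Reflected potentials and a Cayley
transform also appear in \cite[Section~2]{W}. The $L^1$ bound in
Proposition~\ref{prop:dim-n}(i) is standard, cf.~\cite{B}.
Lemma~\ref{lem:extension} is due to Donnelly and Fefferman, and its proof by
harmonic extension is credited to F.-H.~Lin in \cite{LM}.
Section~\ref{sec:lower} keeps the scheme of \cite{DF}, in which a mean
value property is followed by an isoperimetric inequality. The test
function used there is a familiar barrier from proofs of the Harnack
inequality.

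\section{Subharmonic Functions in Small Scales - dimension 1}
\label{sec:dim1}

Let $D_R=\{z\in\CC:|z|<R\}$ and $I=[-1,1]$. In this section we prove

\begin{proposition}\label{prop:dim1}
Let $v\leq0$ be subharmonic in $D_4$, let $y\in I$, and put $m=|v(y)|$.
Then
\begin{itemize}
\item[(i)] $\int_I|v|\leq Cm$.
\item[(ii)] For $0<r\leq1$ and $s>0$,
$$\Big|\Big\{x\in I:\ \sup_{t\in[-r,r]}v(x+t)>v(x)+s\Big\}\Big|
\leq Cmr/s .$$
\end{itemize}
\end{proposition}

We may assume $m<\infty$. We first replace $v$ by a logarithmic potential.

\begin{lemma}\label{lem:riesz}
On $[-2,2]$ we have $v=p+h$, where $|h|+|h'|\leq Cm$,
$$p(z)=\int\log|z-a|\,d\nu(a),$$
and $\nu$ is a positive measure on $\{|a|\leq3,\ \im a\leq0\}$ of mass
$N\leq Cm$.
\end{lemma}

\begin{proof}
Let $\Gamma(z,a)=\log|z-a|-\log|4-\bar az/4|$, which is negative on
$D_4\times D_4$. The Riesz decomposition \cite[Theorem~4.5.4]{R} says that
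$v=h_0+\int\Gamma(\cdot,a)\,d\sigma(a)$, with $h_0\leq0$ harmonic and
$\sigma$ a positive measure on $D_4$. Absorbing the contribution of
$|a|\geq3$ into the first term, we get
$$v=h_1+\int_{D_3}\Gamma(\cdot,a)\,d\sigma(a),$$
where $h_1\leq0$ is harmonic in $D_3$. Since $\Gamma\leq-c$ on
$I\times D_3$, evaluation at $y$ gives
$$|h_1(y)|+c\,\sigma(D_3)\leq m .$$
By Harnack's inequality $|h_1|+|h_1'|\leq Cm$ on $[-2,2]$. A bound of the
same form then holds for
$h(x)=h_1(x)-\int_{D_3}\log|4-\bar ax/4|\,d\sigma(a)$. Let $\nu$ be the
image of $\sigma|_{D_3}$ under $a\mapsto\re a-i|\im a|$. This map does not
change $|x-a|$ for real $x$.
\end{proof}

For $\im z>0$ let
\begin{equation}\label{eq:G}
G(z)=\int\frac{i\,d\nu(a)}{z-a},\qquad\text{so that}\qquad
\re G(z)=\int\frac{\im(z-a)}{|z-a|^2}\,d\nu(a)\geq0 .
\end{equation}

\begin{lemma}\label{lem:weak}
For $r,\tau>0$ we have
$|\{x\in\RR:|G(x+ir)|\geq\tau\}|\leq2\pi N/\tau$.
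\end{lemma}

\begin{proof}
The function $f=G/(G+\tau)$ is holomorphic in the upper half-plane. Its
real part
$$\re f=\frac{|G|^2+\tau\re G}{|G|^2+2\tau\re G+\tau^2}$$
is nonnegative, and is at least $1/2$ where $|G|\geq\tau$. At infinity
$f(z)=iN/(\tau z)+O(|z|^{-2})$. So Cauchy's theorem on large half-disks
gives $\int_\RR\re f(x+ir)\,dx=\pi N/\tau$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim1}]
Part (i) follows from Lemma~\ref{lem:riesz}, because
$\int_I\big|\log|x-a|\big|\,dx\leq C$ for $|a|\leq3$.

For (ii), let $x\in\RR$, $t\in[-r,r]$ and $z=x+ir$. Integrate the
inequality
$$\log|1+\zeta|=\tfrac12\log(1+2\re\zeta+|\zeta|^2)
\leq\re\zeta+\tfrac12|\zeta|^2,\qquad \zeta=\frac{t}{z-a},$$
against $\nu$. By \eqref{eq:G} and $\im(z-a)\geq r$, the result is
$$p(z+t)-p(z)\leq t\im G(z)+\tfrac r2\re G(z)\leq2r|G(z)| .$$
Since $\nu$ is carried by $\{\im a\leq0\}$, the potential $p$ increases as
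we move up from the real axis. Thus $p(x+t)\leq p(z+t)$, and
$q(x):=p(x+ir)-p(x)\geq0$. Moreover,
$$\int_\RR q(x)\,dx=\int\!\!\int_0^r\!\!\int_\RR
\frac{\eta-\im a}{|x+i\eta-a|^2}\,dx\,d\eta\,d\nu(a)=\pi rN .$$
Altogether, for almost every $x\in I$,
$$\sup_{t\in[-r,r]}v(x+t)-v(x)\leq\big(q(x)+Cmr\big)+2r|G(x+ir)| .$$
Each of the two terms on the right exceeds $s/2$ on a subset of $I$ of
measure at most $Cmr/s$. For the first term this is Chebyshev's inequality,
and for the second it is Lemma~\ref{lem:weak}.
\end{proof}

\section{Holomorphic Functions in Small Scales - dimension $n$}
\label{sec:dim-n}

Let $Q=I^n$. We now apply Proposition~\ref{prop:dim1} in each coordinate
in turn.

\begin{proposition}\label{prop:dim-n}
Let $F\not\equiv0$ be holomorphic in the polydisk $D_5^n$, with
$|F|\leq1$. Put $u=\log|F|$ and $m=\min_Q|u|$. Then
\begin{itemize}
\item[(i)] $\int_Q|u|\leq Cm$.
\item[(ii)] For $0<r\leq1$ and $s>0$,
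$$\Big|\Big\{x\in Q:\ \max_{t\in[-r,r]^n}u(x+t)>u(x)+s\Big\}\Big|
\leq Cmr/s .$$
\end{itemize}
\end{proposition}

\begin{proof}
Choose $y\in Q$ with $|u(y)|=m$. By Proposition~\ref{prop:dim1}(i),
$$\int_I|u(x_1,\dots,x_k,y_{k+1},\dots,y_n)|\,dx_k
\leq C|u(x_1,\dots,x_{k-1},y_k,\dots,y_n)| .$$
Using this for $k=n,\dots,1$ gives (i).

For (ii), define on $D_4^n$
$$u_k(z)=\max\big\{u(z+t):\ t\in[-r,r]^k\times\{0\}^{n-k}\big\},
\qquad 0\leq k\leq n .$$
Then $u=u_0\leq u_1\leq\dots\leq u_n\leq0$ and
$u_k(z)=\max_{t\in[-r,r]}u_{k-1}(z+te_k)$, where $e_k$ is the $k$-th
coordinate vector. Each $\me^{u_k}$ is continuous, and the sub-mean value
inequality passes to suprema. So in each variable $u_k$ is subharmonic or
identically $-\infty$. Let
$$E_k=\{x\in Q:\ u_k(x)>u_{k-1}(x)+s/n\}.$$
If $\ell\subseteq Q$ is a segment of length $2$ parallel to $e_k$, then
Proposition~\ref{prop:dim1}(ii), applied to $u_{k-1}$ as a function of
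$z_k$, bounds the length of $E_k\cap\ell$ by
$$\frac{Cr}{s}\min_\ell|u_{k-1}|\leq\frac{Cr}{s}\int_\ell|u| .$$
By Fubini's theorem and (i), $|E_k|\leq Cmr/s$. The set in (ii) is
$\{u_n>u_0+s\}\cap Q$, which is contained in $E_1\cup\dots\cup E_n$.
\end{proof}

\section{Eigenfunctions in Small Scales}
\label{sec:eigen}

Here we prove Proposition~\ref{prop:key}. Normalize $\phi$ so that
$\max_M|\phi|=1$.

\begin{lemma}\label{lem:extension}
There are a constant $C_0$ and finitely many analytic charts, all
independent of $\phi$ and $\mu$, with the following properties.
\begin{itemize}
\item[(a)] The range of each chart contains $[-5,5]^n$, and the interiors
of the sets $Q_j\subseteq M$ which correspond to $Q$ cover $M$.
\item[(b)] In each chart $\phi$ extends holomorphically to $D_5^n$, with
modulus at most $\me^{C_0\mu}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $o\in M$ and analytic coordinates $x$ centered at $o$. Let $X$ be the
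Banach space of bounded harmonic functions on the Riemannian product
$M\times(-1,1)$, with the supremum norm. Solutions of a homogeneous linear
elliptic equation with analytic coefficients are analytic
\cite[Theorem~7.5.1]{H}. Hence $X$ is the union of the sets
$$X_k=\{U\in X:\ |\partial_x^\alpha U(o,0)|\leq k^{|\alpha|+1}\alpha!
\ \text{ for all }\alpha\},\qquad k=1,2,\dots$$
These sets are convex and symmetric, and they are closed by interior
elliptic estimates. By Baire's theorem some $X_k$ contains a ball around
$0$. That is,
$$|\partial_x^\alpha U(o,0)|\leq Ck^{|\alpha|}\alpha!\,\|U\|
\qquad\text{for all } U\in X \text{ and all }\alpha .$$
Take $U(x,t)=\me^{\mu t}\phi(x)$, which is harmonic and has norm
$\me^\mu$. We see that the Taylor series of $\phi$ at $o$ converges in the
polydisk of radius $1/(2k)$, and that its sum is bounded there by
$2^nC\me^\mu\leq\me^{C_0\mu}$. Dilate the coordinates to obtain a chart
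at $o$ as in the statement, and use the compactness of $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $u=\log|\phi|-C_0\mu$ and $m_j=\min_{Q_j}|u|$. In each chart
Proposition~\ref{prop:dim-n} applies to $F=\me^{-C_0\mu}\phi$, and $\Vol$
is comparable to Lebesgue measure on $Q_j$. If the interiors of $Q_j$ and
$Q_k$ meet, then by part (i)
$$m_k\Vol(Q_j\cap Q_k)\leq\int_{Q_j}|u|\leq Cm_j,$$
so $m_k\leq Cm_j$. If $Q_j$ contains a maximum point of $|\phi|$, then
$m_j=C_0\mu$. Since $M$ is connected and the cover is fixed and finite, we
conclude that
\begin{equation}\label{eq:L1}
m_j\leq C\mu\ \text{ for all } j,\qquad\text{and hence}\qquad
\int_M|u|\leq C\mu .
\end{equation}

Choose $L=L(M,g)$ so that, in the $j$-th chart,
$B(x,r)\subseteq x+[-Lr,Lr]^n$ whenever $x\in Q_j$ and $r\leq1/L$. For such
$r$, Proposition~\ref{prop:dim-n}(ii) and \eqref{eq:L1} give
$\Vol(E(r,s)\cap Q_j)\leq C\mu r/s$, and we sum over $j$. For $r>1/L$, we
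use
$$E(r,s)\subseteq\{|\phi|<\me^{-s}\}\subseteq\{|u|>s\}.$$
By \eqref{eq:L1} the last set has volume at most $C\mu/s\leq CL\mu r/s$.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{thm:tube}}
\label{sec:lower}

For $B\subseteq M$ write $B^\pm=B\cap\{\pm\phi>0\}$. Fix $r_0>0$, smaller
than the injectivity radius, such that on every ball of radius $r_0$ the
metric in normal coordinates is within a factor $2$ of the Euclidean one.
We begin with a substitute for the mean value property.

\begin{lemma}\label{lem:balance}
There is $K=K(M,g)$ such that every ball $B$ of radius $r=K/\mu\leq r_0$
satisfies, for both signs,
\begin{equation}\label{eq:balance}
\int_B|\phi|\leq C\int_{B^\pm}|\phi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from the center of $B$. Where $\rho\leq r_0$,
the function $\rho^2$ is smooth and $|\Delta(\rho^2)|\leq C_4$, with
$C_4=C_4(M,g)$. Put $K=2+C_4/2$ and $\chi=1-\rho^2/r^2$. Since
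$r^2|\nabla\chi|^2=4(1-\chi)$, we have
$$w:=r^2(\Delta+\mu^2)(\chi^2)=8(1-\chi)-2\chi\Delta(\rho^2)+K^2\chi^2 .$$
On $B$ we have $0\leq\chi\leq1$, and therefore
$$C\geq w\geq8-4K\chi+K^2\chi^2=4+(K\chi-2)^2\geq4 .$$
Both $\chi^2$ and its gradient vanish on $\partial B$, so Green's formula
gives $\int_B\phi w=0$. Thus
$\int_{B^+}|\phi|w=\int_{B^-}|\phi|w$, which implies \eqref{eq:balance}.
\end{proof}

We now choose a radius $r$ and a cover $\cB$ of $M$. If $K/\mu\leq r_0$,
let $r=K/\mu$ and let $\cB$ consist of the balls of radius $r$ centered at
the points of a maximal $r$-separated set. If $K/\mu>r_0$, let $r=\diam M$
and $\cB=\{M\}$. In this case \eqref{eq:balance} holds for $B=M$, because
$\int_M\phi=0$.

In both cases $\mu r\leq C$, and no point lies in more than $C$ members of
$\cB$. Every $B\in\cB$ satisfies \eqref{eq:balance}, and
$B\subseteq B(x,2r)$ for all $x\in B$. Finally, the $L^1$ Poincar\'e
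inequality, on a Euclidean ball or on $M$, gives
\begin{equation}\label{eq:poincare}
\min_{a\in\RR}\int_B|f-a|\leq Cr\int_B|\nabla f|
\qquad\text{for } B\in\cB \text{ and Lipschitz } f .
\end{equation}

\begin{lemma}\label{lem:crossing}
If $B\in\cB$ and $\mu\delta\leq1$, then
$$\Vol(T_{\mu,\delta}\cap B)\geq c\mu\delta\,\min_\pm\Vol(B^\pm).$$
\end{lemma}

\begin{proof}
Let $f=\sgn(\phi)\min\{1,\dist(\cdot,\cN)/\delta\}$. This function is
$(1/\delta)$-Lipschitz, since a path joining points of opposite signs
meets $\cN$. Outside $T_{\mu,\delta}$ we have $f=\sgn\phi=\pm1$, and
$\nabla f=0$ almost everywhere there. Let $a$ attain the minimum in
\eqref{eq:poincare}. On at least one of the sets $B^\pm$ we have
$|\sgn\phi-a|\geq1$. Hence
$$\min_\pm\Vol(B^\pm)\leq\int_B|\sgn\phi-f|+\int_B|f-a|
\leq\Big(1+\frac{Cr}{\delta}\Big)\Vol(T_{\mu,\delta}\cap B).$$
The factor in parentheses is at most $C/(\mu\delta)$.
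\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube} - Lower Bound]
Since $\mu r\leq C$, Proposition~\ref{prop:key} provides $s=s(M,g)$ such
that $E=E(2r,s)$ has volume at most $\Vol(M)/2$. Let $B\in\cB$ and
$S=\sup_B|\phi|>0$. On $B\setminus E$ we have $|\phi|\geq\me^{-s}S$. So
\eqref{eq:balance} gives
$$\me^{-s}S\,\Vol(B\setminus E)\leq\int_B|\phi|
\leq C\int_{B^\pm}|\phi|\leq CS\,\Vol(B^\pm),$$
that is,
\begin{equation}\label{eq:signs}
\Vol(B^\pm)\geq c\Vol(B\setminus E).
\end{equation}
Insert this in Lemma~\ref{lem:crossing} and sum over $\cB$:
\[
\Vol(T_{\mu,\delta})\geq c\sum_{B\in\cB}\Vol(T_{\mu,\delta}\cap B)
\geq c\mu\delta\Vol(M\setminus E)\geq C_1\mu\delta .\qedhere
\]
\end{proof}

\section{Proof of the Upper Bound in Theorem~\ref{thm:tube}}
\label{sec:upper}

We use the interior gradient estimate
\begin{equation}\label{eq:gradient}
|\nabla\phi(y)|\leq\frac{C_5}{r}\sup_{B(y,r)}|\phi|,
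\qquad y\in M,\quad 0<r\leq1/\mu .
\end{equation}
It follows from the Schauder estimate \cite[Theorem~6.2]{GT} after
rescaling $B(y,\min\{r,r_0\})$ to the unit ball. The rescaled equation is
uniformly elliptic with uniformly smooth coefficients because $\mu r\leq1$,
and $\min\{r,r_0\}\geq cr$ because $\mu\geq c$.

\begin{proof}[Proof of Theorem~\ref{thm:tube} - Upper Bound]
Put $r=3C_5\delta$. If $r>1/\mu$, then $\mu\delta>1/(3C_5)$ and the bound
$\Vol(T_{\mu,\delta})\leq\Vol(M)$ suffices. Otherwise, join
$x\in T_{\mu,\delta}$ to a zero of $\phi$ by a geodesic of length less
than $\delta$. Integrating \eqref{eq:gradient} along it, we get
$$|\phi(x)|\leq\frac13\sup_{B(x,r+\delta)}|\phi| .$$
The supremum is positive and $3>\me$, so
$T_{\mu,\delta}\subseteq E(r+\delta,1)$. By Proposition~\ref{prop:key},
\[
\Vol(T_{\mu,\delta})\leq C_3(3C_5+1)\mu\delta .\qedhere
\]
\end{proof}

\section{Approximation by Nodal Sets}
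\label{sec:approx}

For completeness we recall the application given in \cite{JM}, with the
same deduction. Let $\phi_0,\phi_1,\dots$ be an orthonormal basis of real
eigenfunctions, with frequencies $0=\mu_0<\mu_1\leq\mu_2\leq\dots$

\begin{corollary}[\cite{JM}]
Let $b,\eps>0$. For almost every $x\in M$, only finitely many $k\geq1$
satisfy $\dist(x,\{\phi_k=0\})<b\mu_k^{-n-1-\eps}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:tube} and Weyl's law $\mu_k\asymp k^{1/n}$, the points
which satisfy the $k$-th inequality form a set of volume
$O(k^{-1-\eps/n})$. These volumes are summable, so the Borel--Cantelli
lemma applies.
\end{proof}

\section{Discussion}

The inclusion $T_{\mu,\delta}\subseteq E(C\delta,1)$ and the lower bound
show that Proposition~\ref{prop:key} is sharp for $s=1$ and $r\leq1/\mu$.
Summing \eqref{eq:signs} over $\cB$ recovers the result of \cite{DF} that
each sign of $\phi$ occupies a fixed proportion of $M$.

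Sections~\ref{sec:lower} and~\ref{sec:upper} use analyticity only through
Proposition~\ref{prop:key} and unique continuation. They therefore apply to
any smooth metric for which that proposition holds. The lower bound needs
it only when $r$ is comparable to $1/\mu$, and the upper bound needs it only
for $s=1$.

\end{document}
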